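# Secure Multiplex Coding with Dependent and Non-Uniform Messages by Greedy List Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Matsumoto determined the capacity region of secure multiplex coding (SMC) with a common message when the messages may be dependent and non-uniform. We give an elementary proof of their theorem. The direct part consists of one greedy coding lemma, applied twice, followed by the chain rule and Fano's inequality. It needs no channel resolvability, hashing, group structure or Rényi entropy. The code does not depend on the distribution of the messages, and non-uniformity enters the leakage bound only as an additive deficit of Shannon entropy.

## I. Introduction

### A. Overview

In the wire-tap model of Wyner [2], Alice hides a message to Bob from the eavesdropper Eve by encoding it together with a dummy message. Csiszár and Körner [3] added a common message for both receivers. The dummy message consumes rate, so Kobayashi, Yamamoto and Ogawa [4] proposed SMC, in which each of the secret messages $S_1,\dots,S_T$ is hidden by the others. Matsumoto and Hayashi [5] treated SMC with a common message $S_0$ and evaluated the leakage of every subset of the secret messages. Both [4] and [5] require independent and uniform secret messages.

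Hayashi and Matsumoto [1] removed this requirement. Their main theorem [1, Theorem 37], which is Theorem 4 below, gives the capacity region assuming only that the relevant conditional entropies have full rate. Its direct part rests on four ingredients:

- a resolvability theorem for non-uniform inputs and random affine maps of Abelian groups;
- an estimate of the resulting bound for superposition codes by Gallager's function;
- error bounds for superposition codes quoted from [6];
- an equivalence between the Shannon entropy assumption and a condition on Rényi entropies of order $1+\delta/n$.

This paper proves the same theorem without any of them.

### B. Greedy List Coding

Let $M$ be the collection of all the secret and dummy messages, let $S_{\mathcal I}$ be the part to be protected, and let $O$ be Eve's observation. The chain rule gives

$$I(S_{\mathcal I};O|S_0)=I(M;O|S_0)-H(M|S_0,S_{\mathcal I})+H(M|O,S_0,S_{\mathcal I}).\tag{1}$$

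The middle term is the entropy that the theorem assumes to be large. The first term is bounded for every source once all codewords are typical. The last term is bounded for every source once a receiver knowing $(O,S_0,S_{\mathcal I})$ can list-decode $M$ with small *maximal* error probability.

We therefore need one code with small maximal error for Bob, for Eve, and for one fictitious list decoder per subset $\mathcal I$. Expurgating a random code would destroy the product structure of the message set. Choosing the codewords one at a time discards no message and serves all these receivers together.

This also gives one code for all sources, as the definition of achievability in [1] asks. In the proof in [1], the code is selected by Markov's inequality after the source distribution has been fixed.

### C. Relation to Existing Results

The tools are classical. Lemma 1 is Feinstein's greedy argument [7], run with lists and side information, and for several channels at once in the spirit of [8]. Bounding the leakage by letting Eve decode the dummy message goes back to Wyner [2]. Csiszár and Körner [3] combined that idea with maximal codes and superposition coding [9]. The converse below is theirs, and [1] also relies on it.

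Our contribution is the observation that greedy list coding handles all subsets and all source distributions simultaneously. Other treatments of non-uniform dummy messages, by Bloch and Kliewer [10] and by Chou et al. [11], consider one secret message and a given source, and pass through the Rényi entropy of order two.

### D. Organization of This Paper

Section II fixes notation. Section III proves the coding lemma. Section IV constructs the code for arbitrary sources and derives the capacity region. Section V, which is not needed for the main theorem, obtains strong security from a randomized version of the construction. The exponents, practical codes and channel-universal codes of [1] are not treated.

## II. Notation in This Paper

All alphabets are finite, logarithms are natural, and $[x]_+:=\max(x,0)$. The channel $P_{YZ|X}$ is memoryless, with output $Y$ for Bob and $Z$ for Eve. For a Markov chain $U\to V\to X\to YZ$ over this channel, put

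$$a:=\min[I(U;Y),I(U;Z)],\qquad b:=I(V;Y|U),\qquad c:=I(V;Z|U).$$

The symbol $\mathcal I$ always denotes a non-empty proper subset of $\{1,\dots,T\}$, with complement $\mathcal I^c$. We write $S_{\mathcal I}:=(S_i)_{i\in\mathcal I}$, $\mathcal S_{\mathcal I}:=\prod_{i\in\mathcal I}\mathcal S_i$ and $R_{\mathcal I}:=\sum_{i\in\mathcal I}R_i$.

We use Fano's inequality for lists (see, e.g., [12, Appendix 3.E]). Suppose that $M\in\mathcal M$ belongs, with probability at least $1-\varepsilon$, to a list of at most $L$ elements determined by $O$. Conditioning on the indicator of this event gives

$$H(M|O)\le\log2+\log L+\varepsilon\log|\mathcal M|.\tag{2}$$

## III. Greedy List Coding: Single-Shot Setting

Consider an input $\Xi$ and outputs $O_1,\dots,O_k$, defined on one finite probability space, and a finite message set $\mathcal M$. For each $j$, fix a positive integer $L_j$ and a partition of $\mathcal M$ into classes of size at most $N_j$. Receiver $j$ observes $O_j$, knows the class $[m]_j$ of the transmitted message $m$, and outputs a list $\mathcal L_j([m]_j,O_j)$ of at most $L_j$ messages.

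**Lemma 1.** Let $K_1,\dots,K_k>0$, and let $G$ be an event on which

$$P_{O_j|\Xi}(O_j|\Xi)\ge K_jP_{O_j}(O_j)\qquad(j=1,\dots,k).$$

Then there are codewords $\xi(m)$ in the support of $\Xi$ and lists $\mathcal L_j$ such that every $m\in\mathcal M$ satisfies

$$\Pr\bigl\{G\text{ occurs and }m\in\mathcal L_j([m]_j,O_j)\text{ for all }j\ \big|\ \Xi=\xi(m)\bigr\}\ge1-\varepsilon,$$

where

$$\varepsilon:=\Pr G^c+\sum_{j=1}^k\frac{N_j-1}{K_jL_j}.$$

*Proof.* Start with empty lists and treat the messages one at a time. Once $\xi(m)$ has been chosen, enter $m$ in each list $\mathcal L_j([m]_j,o)$ that is not yet full and satisfies $P_{O_j|\Xi}(o|\xi(m))\ge K_jP_{O_j}(o)$. Entries are never removed. For each $j$, the outputs $o$ at which a given message is entered have total $P_{O_j}$-probability at most $1/K_j$.

When the turn of $m$ comes, at most $N_j-1$ members of $[m]_j$ have been treated. The current list $\mathcal L_j([m]_j,O_j)$ therefore has expected size at most $(N_j-1)/K_j$. By Markov's inequality, it is full with probability at most $(N_j-1)/(K_jL_j)$.

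Hence, with probability at least $1-\varepsilon$, the event $G$ occurs and none of these $k$ lists is full. The same holds conditionally on some value of $\Xi$, which we take as $\xi(m)$. On that event, $m$ is entered in all $k$ lists. ∎

## IV. Secure Multiplex Coding with Common Messages: Asymptotic Performance

### A. Formulation

A code of length $n$ and rates $R_0,\dots,R_T\ge0$ has message sets $\mathcal S_i$ of size $\lceil e^{nR_i}\rceil$. Alice maps $(S_0,\dots,S_T)$ stochastically to $X^n$. Bob decodes all the messages from $Y^n$, and Eve decodes $S_0$ from $Z^n$. The leaked information for $\mathcal I$ is $I(S_{\mathcal I};Z^n|S_0)$.

A *source* is an arbitrary joint distribution of $(S_0,\dots,S_T)$. Its *entropy deficit* for $\mathcal I$ is

$$d_{\mathcal I}:=\log|\mathcal S_{\mathcal I^c}|-H(S_{\mathcal I^c}|S_{\mathcal I},S_0).$$

In the terminology of [1], a sequence of sources is *weak asymptotically conditionally uniform* (WACU) for $\mathcal I$ when $d_{\mathcal I}=o(n)$.

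### B. General Information Sources

We first make no assumption on the source.

**Theorem 2.** Fix a Markov chain $U\to V\to X\to YZ$, rates $R_0,\dots,R_T\ge 0$, and real numbers $R_{\rm c},R_{\rm p}$ such that

$$R_0\le R_{\rm c},\qquad\sum_{i=0}^TR_i\le R_{\rm c}+R_{\rm p},\qquad R_{\rm p}<b,\qquad(R_{\rm c}<a\ \text{ or }\ R_{\rm c}=0).\tag{3}$$

There is a sequence of codes such that, for every source, both decoding error probabilities are $O(n^{-1/3})$ and

$$I(S_{\mathcal I};Z^n|S_0)\le n[R_{\mathcal I}-R_{\rm p}+c]_++d_{\mathcal I}+O(n^{2/3})\tag{4}$$

for every $\mathcal I$. Neither the codes nor the implied constants depend on the source.

*Proof.*

*Step (1): Preparation.* Let $\mathcal B$ be a set of size $\lceil e^{n(R_{\rm c}-R_0)}\rceil$. Alice generates an independent uniform dummy message $S_{T+1}$ of rate $R_{\rm c}+R_{\rm p}-\sum_{i=0}^TR_i$. Let $\mathcal M$ be the alphabet of $M:=(S_1,\dots,S_{T+1})$, and put $N_{\mathcal I}:=|\mathcal M|/|\mathcal S_{\mathcal I}|$. Then

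$$\log\frac{|\mathcal M|}{|\mathcal B|}=nR_{\rm p}+O(1),\qquad\log\frac{N_{\mathcal I}}{|\mathcal B|}=n(R_{\rm p}-R_{\mathcal I})+O(1).\tag{5}$$

On the support of $P_{UVYZ}$, consider the five functions

$$\log\frac{P_{Y|U}(y|u)}{P_Y(y)},\quad\log\frac{P_{Z|U}(z|u)}{P_Z(z)},\quad\log\frac{P_{Y|V}(y|v)}{P_{Y|U}(y|u)},\quad\log\frac{P_{Z|V}(z|v)}{P_{Z|U}(z|u)},\quad D(P_{Z|V=v}\|P_{Z|U=u}).$$

Their means are $I(U;Y)$, $I(U;Z)$, $b$, $c$ and $c$. Put $\eta:=n^{2/3}$. Call a quadruple $(u^n,v^n,y^n,z^n)$ in the support of $P^n_{UVYZ}$ *typical* if each of these functions, summed over the $n$ coordinates, is within $\eta$ of $n$ times its mean. By Chebyshev's inequality, an i.i.d. quadruple is typical with probability $1-O(n^{-1/3})$.

*Step (2): Cloud centers.* Apply Lemma 1 to an i.i.d. quadruple, with $G$ the event that it is typical. Take the input $U^n$, the outputs $Y^n$ and $Z^n$, and the message set $\mathcal S_0\times\mathcal B$. Both receivers have no side information, $L_j=1$ and $K_j=e^{na-\eta}$.

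We obtain words $u(s_0,\beta)\in\mathcal U^n$ and two decoders. Given $U^n=u(s_0,\beta)$, the quadruple is typical and both decoders output $(s_0,\beta)$, except with probability at most

$$\varepsilon_1:=\Pr G^c+2(|\mathcal S_0||\mathcal B|-1)e^{\eta-na}=O(n^{-1/3}).$$

Indeed, the second term is exponentially small if $R_{\rm c}<a$, and is zero if $R_{\rm c}=0$.

*Step (3): Codewords.* Fix $s_0$. Let $B$ be uniform on $\mathcal B$, put $U^n:=u(s_0,B)$, and generate $(V^n,Y^n,Z^n)$ from $U^n$ by $P^n_{VYZ|U}$. Now let $G$ be the event that the quadruple is typical and both decoders of Step (2) output $(s_0,B)$. Then $\Pr G^c\le\varepsilon_1$.

Take $\Xi:=(B,V^n)$ as the input. For the output $O=(B,Z^n)$, we have

$$\frac{P_{O|\Xi}(O|\Xi)}{P_O(O)}=|\mathcal B|\,\frac{P^n_{Z|V}(Z^n|V^n)}{P^n_{Z|U}(Z^n|U^n)},\tag{6}$$

and likewise for $(B,Y^n)$. By typicality, Lemma 1 applies to the message set $\mathcal M$ with the following receivers.

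| Receiver | Output | Side information | $N_j$ | $K_j$ | $L_j$ |
|---|---|---|---|---|---|
| Bob | $(B,Y^n)$ | none | $\lvert\mathcal M\rvert$ | $\lvert\mathcal B\rvert e^{nb-\eta}$ | $1$ |
| one for each $\mathcal I$ | $(B,Z^n)$ | $s_{\mathcal I}$ | $N_{\mathcal I}$ | $K:=\lvert\mathcal B\rvert e^{nc-\eta}$ | $L_{\mathcal I}:=\lceil nN_{\mathcal I}/K\rceil$ |

This gives codewords $\xi(s_0,m)=(\beta(s_0,m),v(s_0,m))$. By (5), the failure probability of each is at most

$$\varepsilon_2:=\varepsilon_1+e^{n(R_{\rm p}-b)+\eta+O(1)}+2^T/n=O(n^{-1/3}).$$

To send $(s_0,m)$, Alice generates $X^n$ from $v(s_0,m)$ by $P^n_{X|V}$. The channel outputs then have exactly the conditional distribution of $(Y^n,Z^n)$ given $\Xi=\xi(s_0,m)$.

Bob and Eve decode $(s_0,\beta)$ by Step (2). Bob then decodes $m$ from $(\beta,Y^n)$ with the lists constructed for $s_0$. An empty list counts as an error. Both error probabilities are at most $\varepsilon_2$ for every $(s_0,m)$, and hence for every source.

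*Step (4): Leaked information.* Take any source, and let $n$ be large enough that $\varepsilon_2<1$. In the actual transmission, put $B:=\beta(S_0,M)$ and $O:=(B,Z^n)$. Since $I(S_{\mathcal I};Z^n|S_0)\le I(S_{\mathcal I};O|S_0)$, it suffices to bound the three terms of (1).

Because $\varepsilon_2<1$, every codeword $v^n$ and its cloud center $u^n$ are part of some typical quadruple. Thus $D(P^n_{Z|V}(\cdot|v^n)\|P^n_{Z|U}(\cdot|u^n))\le nc+\eta$. The center is a function of $(S_0,B)$, so $I(M;Z^n|S_0,B)$ is at most the average of these divergences. Therefore

$$I(M;O|S_0)\le\log|\mathcal B|+nc+\eta=\log K+2\eta.$$

The dummy message is uniform and independent of the source, so

$$H(M|S_0,S_{\mathcal I})=\log N_{\mathcal I}-d_{\mathcal I}.$$

Receiver $\mathcal I$ fails with probability at most $\varepsilon_2$ for every message, so (2) gives

$$H(M|O,S_0,S_{\mathcal I})\le\log L_{\mathcal I}+O(n^{2/3}).$$

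Substituting these in (1), we obtain

$$I(S_{\mathcal I};Z^n|S_0)\le\log\frac{KL_{\mathcal I}}{N_{\mathcal I}}+d_{\mathcal I}+O(n^{2/3}).$$

Finally, (5) gives

$$\frac{KL_{\mathcal I}}{N_{\mathcal I}}\le n+\frac K{N_{\mathcal I}}\le n+e^{n(R_{\mathcal I}-R_{\rm p}+c)+O(1)},$$

which proves (4). ∎

### C. Capacity Region

**Definition 3** ([1, Definition 36]). A tuple $((R_i)_{i=0}^T,(R_{l,\mathcal I})_{\mathcal I})$ of non-negative numbers is *achievable* if one sequence of codes of rates $(R_i)$ has the following property. For each $\mathcal I$ and each sequence of sources that is WACU for $\mathcal I$, both error probabilities tend to zero and

$$\limsup_{n\to\infty}\frac1nI(S_{\mathcal I};Z^n|S_0)\le R_{l,\mathcal I}.$$

The *capacity region* is the closure of the set of achievable tuples.

The factor $1/n$ is omitted in the displayed definition in [1], but is present in the proofs there.

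**Theorem 4** ([1, Theorem 37]). The capacity region consists of the non-negative tuples for which some Markov chain $U\to V\to X\to YZ$ satisfies

$$\begin{aligned}
R_0&\le\min[I(U;Y),I(U;Z)],\\
\sum_{i=0}^TR_i&\le I(V;Y|U)+\min[I(U;Y),I(U;Z)],\\
R_{l,\mathcal I}&\ge R_{\mathcal I}-[I(V;Y|U)-I(V;Z|U)]_+\quad\text{for all }\mathcal I.
\end{aligned}\tag{7}$$

*Proof of the direct part.* Assume (7). If $a+b=0$, all transmission rates are zero and there is nothing to prove. Otherwise, let $0<\delta<1/2$. The rates $(1-2\delta)R_i$ satisfy (3) with

$$R_{\rm c}:=(1-\delta)a,\qquad R_{\rm p}:=b-\delta(a+b).$$

Take the codes of Theorem 2 and sources with $d_{\mathcal I}=o(n)$. By (4) and the trivial bound $\log|\mathcal S_{\mathcal I}|$, the leakage rate is at most

$$\min\bigl\{R_{\mathcal I},\,[R_{\mathcal I}-b+c+\delta(a+b)]_+\bigr\}\le R_{l,\mathcal I}+\delta(a+b).$$

Letting $\delta\to0$ shows that the tuple lies in the capacity region. ∎

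*Proof of the converse part.* This is the argument of Csiszár and Körner [3], included for completeness. Their cardinality bounds [3, Appendix] state that every attainable triple $(a,b,c)$ is attained with $|\mathcal U|\le|\mathcal X|+3$ and $|\mathcal V|\le(|\mathcal X|+1)(|\mathcal X|+3)$. So these triples form a compact set, and the region (7) is closed. It therefore suffices to consider an achievable tuple.

Use its codes with independent uniform messages, which are WACU for every $\mathcal I$. Put $S:=(S_1,\dots,S_T)$. With $\tau$ independent and uniform on $\{1,\dots,n\}$, define

$$U:=(\tau,S_0,Y^{\tau-1},Z_{\tau+1}^n),\qquad V:=(U,S).$$

Then $U\to V\to X_\tau\to Y_\tau Z_\tau$ is a Markov chain. Denote its triple by $(a_n,b_n,c_n)$. For any random variable $A$, the sum identity [3, Lemma 7] reads

$$\Gamma(A):=\sum_tI(Z_{t+1}^n;Y_t|A,Y^{t-1})=\sum_tI(Y^{t-1};Z_t|A,Z_{t+1}^n).$$

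Together with the chain rule, it gives

$$\begin{aligned}
I(S;Y^n|S_0)&=nb_n+\Gamma(S_0)-\Gamma(S_0,S),\\
I(S;Z^n|S_0)&=nc_n+\Gamma(S_0)-\Gamma(S_0,S),\\
\min[I(S_0;Y^n),I(S_0;Z^n)]&\le na_n-\Gamma(S_0).
\end{aligned}$$

By Fano's inequality, the minimum in the last line is at least $nR_0-o(n)$, and $I(S;Y^n|S_0)\ge H(S)-o(n)$. Since $\Gamma\ge0$, we get $R_0\le a_n+o(1)$ and $\sum_{i=0}^TR_i\le a_n+b_n+o(1)$. Moreover, for every $\mathcal I$,

$$H(S_{\mathcal I}|Z^n,S_0)\le H(S|Z^n,S_0)=H(S)-I(S;Z^n|S_0)\le n(b_n-c_n)+o(n).$$

Hence $R_{l,\mathcal I}\ge R_{\mathcal I}-(b_n-c_n)-o(1)$. A limit point of $(a_n,b_n,c_n)$ gives a single Markov chain satisfying (7). ∎

## V. Secure Multiplex Coding with Common Messages: Strong Security

The input $\Xi=(B,V^n)$ also removes the need for affine maps in the strong security result of [1]. In this section, as in [1], the code may depend on the source. Following [1], put

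$$H_{1+\rho}(A|A'):=-\frac1\rho\log\mathbf E\bigl[P_{A|A'}(A|A')^\rho\bigr],\qquad\underline H_{\log}(\mathcal I^c):=\inf_{t>0}\liminf_{n\to\infty}\frac1nH_{1+\frac{t\log n}n}(S_{\mathcal I^c}|S_{\mathcal I},S_0).$$

**Theorem 5.** Fix a Markov chain, rates with $R_0<a$ and $\sum_{i=0}^TR_i<a+b$, and a sequence of sources. There are codes with vanishing error probabilities such that $I(S_{\mathcal I};Z^n|S_0)\to0$ for every $\mathcal I$ satisfying

$$\underline H_{\log}(\mathcal I^c)>R_{\mathcal I^c}-(b-c-R_{\mathcal I}).\tag{8}$$

The uniformity hypothesis of [1, Theorem 42] implies (8).

*Proof.* Choose $R_{\rm c}$ and $R_{\rm p}$ satisfying (3), with $R_{\rm p}$ so close to $b$ that

$$\gamma_{\mathcal I}:=\underline H_{\log}(\mathcal I^c)-\sum_{i=1}^TR_i+R_{\rm p}-c>0$$

whenever (8) holds. Repeat Steps (2) and (3), but in each use of Lemma 1 draw the codewords independently from the input distribution. The proof of the lemma bounds the failure probability of such a random codeword, whatever the earlier ones are. So the expected error probabilities are still $O(n^{-1/3})$.

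For the leakage we use the Jensen argument of [1, Theorem 14]. Let $r_m$ be the ratio $P_{O|\Xi}/P_O$ of Step (3), evaluated at the codeword $\xi(S_0,m)$ and the actual observation $O$. For a fixed code,

$$I(S_{\mathcal I};O|S_0)\le\mathbf E\log\sum_mP(m|S_0,S_{\mathcal I})\,r_m.$$

Given the cloud centers, the messages, the transmitted codeword and $O$, each $r_m$ with $m\ne M$ has mean one. Apply Jensen's inequality, and then $\log(1+x)\le x^\rho/\rho$ for $0<\rho\le1$. The leakage averaged over the code is at most

$$\mathbf E\log\bigl(1+P(M|S_0,S_{\mathcal I})\,r_M\bigr)\le\frac1\rho|\mathcal B|^\rho e^{n\psi(\rho)-\rho H_{1+\rho}(M|S_0,S_{\mathcal I})},\tag{9}$$

where

$$\psi(\rho):=\log\mathbf E\left[\left(\frac{P_{Z|V}(Z|V)}{P_{Z|U}(Z|U)}\right)^\rho\right]=\rho c+O(\rho^2).$$

Here we used (6) and the fact that, over the ensemble, the transmitted triple $(U^n,V^n,Z^n)$ is i.i.d. and independent of the messages. By the choice of the dummy rate,

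$$H_{1+\rho}(M|S_0,S_{\mathcal I})-\log|\mathcal B|=H_{1+\rho}(S_{\mathcal I^c}|S_{\mathcal I},S_0)+n\Bigl(R_{\rm p}-\sum_{i=1}^TR_i\Bigr)+O(1).$$

With $\rho=2\log n/(\gamma_{\mathcal I}n)$, the right side of (9) is therefore at most $n^{-1+o(1)}$. The sum of the two error probabilities and the leakages for all $\mathcal I$ satisfying (8) thus has vanishing mean. Choose a code for which this sum does not exceed its mean. ∎

## VI. Conclusion

The capacity region of SMC with dependent and non-uniform messages follows from a greedy list coding lemma and the classical converse of Csiszár and Körner. Since the lemma controls every message separately, the source affects the direct part only through the conditional entropy in (1). The resulting code is the same for all sources, and the bound (4) holds even for sources that are not asymptotically uniform.
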